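\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\title[Asymptotic dimension of finite quotients]{An elementary proof that quotients by finite groups preserve asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\asdim}{asdim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\begin{document}
\begin{abstract}
Kasprowski used the Higson corona to prove that dividing a proper metric space by a finite group of isometries does not change its asymptotic dimension. We give a short proof directly from the definition. It applies to all metric spaces, gives explicit bounds, and also covers the Assouad--Nagata dimension.
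\end{abstract}
\maketitle

\section{Introduction}
Let a finite group $F$ act by isometries on a metric space $X$ of asymptotic dimension $n$. Projecting covers of $X$ to the orbit space gives the estimate $\asdim F\backslash X\leq |F|(n+1)-1$; see \cite[Lemma 2.2]{BR}. Kasprowski \cite[Theorem 1.1]{Kas} proved that the true value is $n$ when $X$ is proper. We give an elementary proof of his theorem, in which properness plays no role.

\begin{theorem}
\label{thm:main}
For every isometric action of a finite group $F$ on a metric space $X$ we have $\asdim F\backslash X=\asdim X$.
\end{theorem}

The bounds in the proof depend on the action only through $|F|$, so the version for families needs no further construction.

\begin{cor}
\label{cor:family}
For each $j\in J$ let a group $F_j$ of order at most $N<\infty$ act isometrically on a metric space $X_j$. Then the families $\{X_j\}_{j\in J}$ and $\{F_j\backslash X_j\}_{j\in J}$ have the same asymptotic dimension.
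\end{cor}

Such families of quotients arise in injectivity results for assembly maps in algebraic $K$-theory, which were the motivation for \cite{Kas}. Our bounds grow with $|F|$, and we do not address the question raised there about finite subgroups of unbounded order.

The proof also produces equivariant covers, and it preserves linear bounds.

\begin{cor}
\label{cor:covers}
Let a finite group $F$ act isometrically on a metric space $X$ with $\asdim X\leq n$, and let $R>0$. Then $X$ has a cover by uniformly bounded sets, permuted by $F$, such that every ball of radius $R$ lies in some member and no point lies in more than $n+1$ members.
\end{cor}

\begin{cor}
\label{cor:nagata}
Theorem~\ref{thm:main} also holds for the Assouad--Nagata dimension and for the asymptotic Assouad--Nagata dimension.
\end{cor}

For proper spaces, Corollaries~\ref{cor:family} and~\ref{cor:covers} are due to Kasprowski. His proof of the inequality $\asdim F\backslash X\leq\asdim X$ passes to the Higson corona. It combines Dranishnikov's theorem that the covering dimension of the corona equals the asymptotic dimension when the latter is finite \cite[Theorem 6.2]{Dra} with the invariance of covering dimension under open finite-to-one surjections \cite[Proposition 9.2.16]{Pea}. Austin and Virk \cite[Theorem 5.8]{AV} used the same two results to treat coarsely open, coarsely $k$-to-$1$ maps of proper spaces. The recent version for extended metrics by Wang, Yu and Zhu \cite[Lemma 4.4]{WYZ} obtains this inequality by citing \cite{Kas}. We use none of these results.

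Our only tool is the standard observation behind the finite union theorem of Bell and Dranishnikov \cite{BD}, which we prove in Section~\ref{sec:asdim}. Brodskiy, Dydak, Levin and Mitra \cite{BDLM} iterated it to merge covers chosen at successively larger scales in their proof of the Hurewicz theorem, and we merge covers in the same way. The step we add, in Section~\ref{sec:invariant}, is to choose one cover $U_0,\ldots,U_n$ for each tuple $(f_0,\ldots,f_n)\in F^{n+1}$ and to replace $U_i$ by $f_iU_i$ before merging. The translated sets need not cover $X$. But once all tuples have been used, every orbit lies entirely in one of the $n+1$ merged sets.

\section{Asymptotic dimension}
\label{sec:asdim}
We state Gromov's definition \cite{Gro} in terms of chains, following \cite[Section 3]{BDLM}.

\begin{defi}
Let $r>0$ and $a\geq 0$. An \emph{$r$-chain} in a metric space is a finite sequence of points in which consecutive terms are at distance at most $r$. A subset $A$ is \emph{$(r,a)$-small} if the two ends of every $r$-chain in $A$ are at distance at most $a$.
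\end{defi}

The \emph{$r$-components} of $A$ are the classes of points that can be joined by $r$-chains in $A$. They show that $A$ is $(r,a)$-small exactly when it is a union of sets of diameter at most $a$ such that points of different sets are more than $r$ apart. Hence the following is the usual definition, as used in \cite{Kas}.

\begin{defi}
A function $D\colon(0,\infty)\to[0,\infty)$ is an \emph{$n$-dimensional control function} for $X$ if, for every $r>0$, the space $X$ is a union of $n+1$ sets that are $(r,D(r))$-small. The \emph{asymptotic dimension} $\asdim X$ is the least $n\geq0$ for which such a function exists, and is $\infty$ if there is no such $n$.

For a family of spaces one requires a common control function. For the \emph{Assouad--Nagata dimension} one requires $D(r)=cr$, and for the \emph{asymptotic Assouad--Nagata dimension} $D(r)=cr+b$, with constants $b,c\geq 0$.
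\end{defi}

The next lemma is well known; compare \cite[Lemma 3.5]{BDLM}.

\begin{lemma}
\label{lem:union}
If $A$ is $(r,a)$-small and $B$ is $(a+2r,b)$-small, then $A\cup B$ is $(r,b+2a+2r)$-small.
\end{lemma}
\begin{proof}
Consider an $r$-chain in $A\cup B$. Every run of consecutive terms outside $B$ is an $r$-chain in $A$, so its ends are at most $a$ apart. If the chain avoids $B$, we are done. Otherwise its terms in $B$ form an $(a+2r)$-chain, so the first and the last of them are at most $b$ apart. These two terms are within $a+r$ of the respective ends of the whole chain.
\end{proof}

From now on $F$ is a finite group acting isometrically on $X$. The orbit space carries the metric $d(Fx,Fy)=\min_{f\in F}d(x,fy)$, and $p\colon X\to F\backslash X$ is the projection, which does not increase distances. Part (2) of the following lemma is the easy direction of the theorem; compare \cite[Section 2]{Kas} and \cite[Lemma 4.4]{WYZ}.

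\begin{lemma}
\label{lem:quotient}
Let $V\subseteq F\backslash X$.
\begin{enumerate}
\item If $p^{-1}(V)$ is $(r,a)$-small, then so is $V$.
\item If $V$ is $(r,a)$-small, then $p^{-1}(V)$ is $(r,2^{|F|+1}(a+r))$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the definition of the metric, an $r$-chain in $V$ lifts term by term to an $r$-chain in $p^{-1}(V)$. The ends of the lift are at most $a$ apart, and hence so are their images.

(2) An $r$-chain in $p^{-1}(V)$ starting at $x$ projects to an $r$-chain in $V$. It therefore stays in the union of the closed balls of radius $a$ about the points of $Fx$. Each ball is $(s,2a)$-small for every $s>0$. By Lemma~\ref{lem:union} and induction, a union of $k$ such balls is $(r,(2^{k+1}-2)(a+r))$-small, and here $k\leq|F|$.
\end{proof}

\section{Invariant covers}
\label{sec:invariant}
Given a function $D\colon(0,\infty)\to[0,\infty)$ and $r>0$, define an increasing sequence by
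\begin{equation}
\label{eq:scales}
a_0=0,\qquad a_k=D(a_{k-1}+2r)+2a_{k-1}+2r.
\end{equation}

\begin{prop}
\label{prop:invariant}
Let $D$ be an $n$-dimensional control function for $X$, let $r>0$, and put $m=|F|^{n+1}$. Then $X$ is a union of $n+1$ sets that are $F$-invariant and $(r,a_m)$-small.
\end{prop}
\begin{proof}
List the elements of $F^{n+1}$ as $(f_{k,0},\ldots,f_{k,n})$ for $k=1,\ldots,m$. For each $k$ choose a cover $X=U_{k,0}\cup\dots\cup U_{k,n}$ by $(a_{k-1}+2r,\,D(a_{k-1}+2r))$-small sets. For $i=0,\ldots,n$ put
\[
W_i=\bigcup_{k=1}^m f_{k,i}U_{k,i},\qquad Z_i=\{x\in X\mid Fx\subseteq W_i\}.
\]
Isometries preserve smallness. So by Lemma~\ref{lem:union} and induction, the union of the first $k$ terms of $W_i$ is $(r,a_k)$-small. Thus $W_i$ is $(r,a_m)$-small, and so is its $F$-invariant subset $Z_i$.

Suppose that a point $x$ lies in none of the $Z_i$. Then for every $i$ there is $f_i\in F$ with $f_ix\notin W_i$. The tuple $(f_0,\ldots,f_n)$ occurs in the list, say in position $k$, and $x\in U_{k,i}$ for some $i$. But then $f_ix\in f_{k,i}U_{k,i}\subseteq W_i$, a contradiction.
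\end{proof}

\section{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be an $n$-dimensional control function for $X$ and let $r>0$. The sets $Z_i$ of Proposition~\ref{prop:invariant} satisfy $Z_i=p^{-1}(p(Z_i))$. By Lemma~\ref{lem:quotient}(1), their images are $n+1$ sets that are $(r,a_m)$-small and cover $F\backslash X$. Hence $r\mapsto a_m$ is an $n$-dimensional control function for $F\backslash X$.

Conversely, let $D$ be an $n$-dimensional control function for $F\backslash X$. Taking preimages and applying Lemma~\ref{lem:quotient}(2) shows that $r\mapsto 2^{|F|+1}(D(r)+r)$ is one for $X$.

So for every integer $n\geq 0$ we have $\asdim X\leq n$ if and only if $\asdim F\backslash X\leq n$. This proves the theorem, including the case of infinite dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
The sequence \eqref{eq:scales} depends only on $D$ and $r$. So if $D$ is a common $n$-dimensional control function for the $X_j$, then $r\mapsto a_{N^{n+1}}$ is one for the $F_j\backslash X_j$. In the other direction use $r\mapsto 2^{N+1}(D(r)+r)$.
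\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
Apply Proposition~\ref{prop:invariant} with $r=2R$. For each $r$-component $C$ of each $Z_i$ take the set $\bigcup_{x\in C}B_R(x)$, where $B_R(x)$ is the ball of radius $R$ about $x$. These sets have diameter at most $a_m+2R$ and are permuted by $F$. Every ball of radius $R$ lies in one of them, because the $Z_i$ cover $X$. For fixed $i$ they are pairwise disjoint, so no point lies in more than $n+1$ of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nagata}]
If $D$ has the form $cr$, respectively $cr+b$, then by \eqref{eq:scales} and induction each $a_k$ has the same form as a function of $r$, with other constants. The same holds for $2^{|F|+1}(D(r)+r)$. Hence both control functions in the proof of Theorem~\ref{thm:main} are of the required type.
\end{proof}

\end{document}
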